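\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of existence and uniqueness for reflected BSDEs\\
with two optional barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klimsiak, Rzymowski and
S\l omi\'nski on $\LL^p$ solutions, $p\ge1$, of reflected backward
stochastic differential equations with monotone generator and two optional
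barriers. It rests on one minimization and one estimate in total variation.
No result on optimal stopping or on backward equations, reflected or not,
is used.
\end{abstract}

\section{Introduction}

This paper is concerned with reflected backward stochastic differential
equations (RBSDEs)
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+V_T-V_t+R_T-R_t-\int_t^TZ_s\,dB_s,
\quad t\in[0,T].
\end{equation}
Here $V$ is a given process of finite variation, and $R$ has to keep $Y$
between two optional barriers $L$ and $U$ in a minimal way.

Equations with one continuous barrier go back to El Karoui et al.\
\cite{EKPPQ}, and those with two to Cvitani\'c and Karatzas \cite{CK}.
Right-continuity was dropped in \cite{GIOOQ,KRS1} for one barrier, and in
\cite{GIOQ} for two barriers, $\LL^2$ data and Lipschitz $f$. Klimsiak,
Rzymowski and S\l omi\'nski \cite[Section 3]{KRS} then proved existence and
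uniqueness under a generalized Mokobodzki condition, for all $p\ge1$ and for
$f$ merely continuous and monotone in $y$. This is the theorem we reprove, in
the same generality (Theorem \ref{main}). The penalization schemes of
\cite[Section 4]{KRS}, which require regulated barriers, are not discussed
here. Later papers treat general filtrations \cite{KR1}, a weak Mokobodzki
condition \cite{KR2} and mean-field systems \cite{BR}.

The proof in \cite{KRS}, and the later one in \cite{KR1}, solve a nonlinear
version of Bismut's system \cite{Bismut} of two coupled one-barrier problems.
They therefore need comparison theorems and the existence theory for nonlinear
equations with one optional barrier. That theory in turn needs nonreflected
equations with monotone generator, and the Snell envelope of an optional
process together with its minimality properties. Our proof dispenses with all
of these. It uses only the four textbook facts recalled in Section
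\ref{sec2}, and it has two ingredients.

The first one settles the case $f=0$. Among the pairs $(P,Q)$ of nonnegative
supermartingales whose difference lies between the (shifted) barriers, we
minimize the number $E\int_0^T(P_t+Q_t)\,dt$. The right jumps of a minimizer
are adjusted by an explicit formula, and the rest of the minimality condition
follows by testing against one explicit competitor.

The second one is an estimate for $f$ nonincreasing in $y$ and independent of
$z$. In its simplest form it says that the solutions corresponding to $V$ and
$V'$ satisfy
\begin{equation}\label{intro}
E|R-R'|_T+E\int_0^T|f(s,Y_s)-f(s,Y'_s)|\,ds\le E|V-V'|_T,
\end{equation}
where $|\cdot|_T$ is the total variation. Its conditional form gives
uniqueness, all the integrability assertions, the passage from Lipschitz to
monotone $f$, and the contraction in $z$. We never have to pass to the limit
in the minimality condition.

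Several ideas are borrowed. The smallest pair of supermartingales is
Bismut's \cite{Bismut} (see also \cite{GIOQ,KQC}), and the stopping time in
our competitor is the familiar $\varepsilon$-optimal time \cite{EK}. Estimate
\eqref{intro}, and its combination with Lipschitz approximation, are modelled
on the $L^1$ theory of elliptic equations of Brezis and Strauss \cite{BS}.
Tanaka's formula is used to bound $\int_0^T|f(s,Y_s)|\,ds$ already in
\cite{KR1,KRS}, and our localization is of the kind used there. The point here
is that the same formula controls the reflection, even on the set where the
two solutions meet. Finally, the observation that for $p=1$ condition (Z)
below puts differences of solutions in some $\LL^r$ with $r>1$ is due to
Briand et al.\ \cite{BDHPS} and is also used in \cite{KRS}.

\section{Preliminaries}\label{sec2}

Throughout, $B$ is a $d$-dimensional Brownian motion on $(\Omega,\FF,\PP)$,
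$(\FF_t)_{t\le T}$ is its augmented filtration, and $\Gamma$ is the set of
stopping times with values in $[0,T]$. All processes are progressively
measurable. A process $Y$ is \emph{regulated} if its paths have finite
one-sided limits. We then write $Y_{T+}=Y_T$ and $\Delta^+Y_t=Y_{t+}-Y_t$.
Such a process is optional, and its paths are bounded and have at most
countably many jumps.

$\VV$ (resp.\ $\VV^+$) is the set of finite variation (resp.\ increasing)
processes starting from $0$. No right-continuity is assumed. For $A\in\VV$,
$A=A^+-A^-$ is the Jordan decomposition, $|A|=A^++A^-$ is the variation
process, and $A^*_t=A_t-\sum_{s<t}\Delta^+A_s$ is the c\`adl\`ag part. By $dA$
we mean the \emph{pair} of measures $(dA^*,\sum_s\Delta^+A_s\,\delta_s)$.
Inequalities and absolute values are taken componentwise, so $|dA|=d|A|$. For
regulated $D$, the pair $\varphi(D)\,dA$ is obtained by multiplying the first
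component by $\varphi(D_{s-})$ and the second by $\varphi(D_s)$. Thus
\[
\int_0^t\varphi(D)\,dA=\int_{(0,t]}\varphi(D_{s-})\,dA^*_s
+\sum_{0\le s<t}\varphi(D_s)\,\Delta^+A_s .
\]

We write $A\in\VV^p$ if $|A|_T\in\LL^p$, and $Z\in\HH^p$ if
$\|Z\|_{\HH^p}:=\|(\int_0^T|Z_s|^2ds)^{1/2}\|_p<\infty$. For $p>1$, $\YY^p$ is
the set of regulated $Y$ with $\sup_t|Y_t|\in\LL^p$, and $\ZZ^p=\HH^p$. For
$p=1$, $\YY^1$ is the set of regulated $Y$ of class (D), that is, with
$\{Y_\tau:\tau\in\Gamma\}$ uniformly integrable, and
$\ZZ^1=\bigcap_{0<q<1}\HH^q$.

The data are an $\FF_T$-measurable $\xi$, a process $V\in\VV$, optional
processes $L,U$ with $L_T\le\xi\le U_T$, and a real function
$f(\omega,t,y,z)$, progressively measurable for each $(y,z)\in\R\times\R^d$.
The hypotheses are those of \cite{KRS}.
\begin{enumerate}
\item[(H1)] $f$ is Lipschitz in $z$ with a constant $\lambda$.
\item[(H2)] For some $\mu\in\R$, the maps $y\mapsto f(t,y,z)-\mu y$ are
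nonincreasing.
\item[(H3)] $\xi\in\LL^p$, $V\in\VV^p$ and $\int_0^T|f(s,0,0)|\,ds\in\LL^p$.
\item[(H4)] $f$ is continuous in $y$.
\item[(H5)] $\int_0^T|f(s,y,0)|\,ds<\infty$ a.s.\ for each $y$.
\item[(H6)] Some $X\in\YY^p$, the sum of a local martingale and a process from
$\VV^p$, satisfies $L\le X\le U$ and $\int_0^T|f(s,X_s,0)|\,ds\in\LL^p$.
\item[(Z)] $|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\alpha$, where
$\gamma\ge0$, $\alpha\in[0,1)$, $g\ge0$ and $E\int_0^Tg_s\,ds<\infty$.
\end{enumerate}
For $p=1$, (H6) is called (H6*) in \cite{KRS}. The integrability of $g$
belongs to condition (Z) as introduced in \cite{BDHPS}. In \cite{KRS} it is
not displayed, but it is invoked in the existence proof.

We use the following classical facts.

\medskip\noindent
{\bf (F1) Brownian martingales} \cite[Chapters IV, V]{RY}. Optional processes
are predictable, and every local martingale has the form
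$M=M_0+\int_0^\cdot Z\,dB$. If $M$ is a martingale and $M_T\in\LL^p$, $p\ge1$,
then by the inequalities of Doob and Burkholder--Davis--Gundy $M\in\YY^p$,
$Z\in\ZZ^p$, and $\|Z\|_{\HH^p}\le c_p\|M_T\|_p$ when $p>1$.

Suppose now that $Y_t=\xi+F_T-F_t-\int_t^TZ\,dB$ is of class (D), with
$\xi\in\LL^p$ and $F\in\VV^p$. Then $Y+F$ is a local martingale of class (D),
hence a martingale, so $Y\in\YY^p$ and $Z\in\ZZ^p$. Moreover,
$\int_t^TZ\,dB=\zeta-E(\zeta|\FF_t)$ with $\zeta=\xi+F_T-F_t$, so for $p>1$,
\begin{equation}\label{bdg}
\|\one_{[t,T]}Z\|_{\HH^p}\le 2c_p\|\xi+F_T-F_t\|_p .
\end{equation}

\noindent
{\bf (F2) Mertens' decomposition} \cite[Appendix I, Theorem 20]{DM}. Call an
optional process $P\ge0$ of class (D) a \emph{potential} if $P_T=0$ and
$E(P_\tau|\FF_\sigma)\le P_\sigma$ for all $\sigma\le\tau$ in $\Gamma$. For
$A\in\VV^1$ put
\[
\pi(A)_t=E(A_T|\FF_t)-A_t,
\]
using the continuous version of the martingale. The potentials are exactly the
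processes $\pi(K)$ with $K\in\VV^+\cap\VV^1$.

\medskip\noindent
{\bf (F3) The Garsia--Neveu inequality} \cite[Chapter VI, Theorem 99]{DM}. Let
$r>1$, $0\le\eta\in\LL^r$, and let $G\in\VV^+$ satisfy
$E(G_T-G_\sigma|\FF_\sigma)\le E(\eta|\FF_\sigma)$ for all $\sigma\in\Gamma$.
If $G$ is c\`adl\`ag and predictable, then $\|G_T\|_r\le r\|\eta\|_r$.

For general $G$, we apply this to $G_{t+}-G_{0+}$. Since $G_{0+}$ is a
constant not exceeding $EG_T\le E\eta$, we get $\|G_T\|_r\le(r+1)\|\eta\|_r$.

\medskip\noindent
{\bf (F4) The Meyer--Tanaka formula} \cite[Chapter IV, Theorem 68]{Protter}.
Let $D=D_0+M-F$, where $M$ is a local martingale with $M_0=0$ and $F\in\VV$
has continuous part $F^c$. The c\`adl\`ag semimartingale $(D_{t+})$ has
summable jumps, so the formula reads
\[
D_{t+}\vee0-D_{0+}\vee0=\int_0^t\one_{\{D_{s-}>0\}}\,d(M-F^c)_s
+\sum_{0<s\le t}(D_{s+}\vee0-D_{s-}\vee0)+\tfrac12\ell_t,
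\]
where the local time $\ell$ is continuous and increasing. Split each jump into
its left and right parts, add the right jump at $0$ and remove the one at $t$.
With $b(x,y)=y\vee0-x\vee0-\one_{\{x>0\}}(y-x)\ge0$, this shows that
\begin{equation}\label{tanaka}
I_t:=D_t\vee0-D_0\vee0-\int_0^t\one_{\{D>0\}}\,dD
\end{equation}
equals
$\frac12\ell_t+\sum_{0<s\le t}b(D_{s-},D_s)+\sum_{0\le s<t}b(D_s,D_{s+})$.
In particular, $I\in\VV^+$.

\section{Existence and uniqueness of solutions}

\subsection{Definition of a solution and a total variation estimate}

\begin{definition}[\cite{KRS}]
A solution of RBSDE$(\xi,f+dV,L,U)$ is a triple $(Y,Z,R)$ such that
\begin{enumerate}[(a)]
\item $Y$ is regulated, $R\in\VV$,
$\int_0^T(|Z_s|^2+|f(s,Y_s,Z_s)|)\,ds<\infty$, and \eqref{eq} holds,
\item $L\le Y\le U$, and the following minimality condition is satisfied:
\begin{gather*}
\int_0^T\big(Y_{t-}-\limsup_{s\uparrow t}L_s\big)\,dR^{+,*}_t
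=\sum_{t<T}(Y_t-L_t)\Delta^+R^+_t=0,\\
\int_0^T\big(\liminf_{s\uparrow t}U_s-Y_{t-}\big)\,dR^{-,*}_t
=\sum_{t<T}(U_t-Y_t)\Delta^+R^-_t=0.
\end{gather*}
\end{enumerate}
We say that the solution is of class (D) if $Y$ is.
\end{definition}

\begin{proposition}\label{est}
Let $f,f'$ be independent of $z$, with $f$ nonincreasing in $y$. Let $(Y,Z,R)$
and $(Y',Z',R')$ be solutions of class {\rm(D)} of
{\rm RBSDE}$(\xi,f+dV,L,U)$ and {\rm RBSDE}$(\xi,f'+dV',L,U)$. Put $D=Y-Y'$,
\[
A=V-V'+\int_0^\cdot(f-f')(s,Y'_s)\,ds,\qquad
G=|R-R'|+\int_0^\cdot|f(s,Y_s)-f(s,Y'_s)|\,ds,
\]
and assume that $A\in\VV^1$. Then for all $\sigma\le\tau$ in $\Gamma$,
\begin{equation}\label{key}
|D_\sigma|+E(G_\tau-G_\sigma\,|\,\FF_\sigma)
\le E\big(|D_\tau|+|A|_\tau-|A|_\sigma\,\big|\,\FF_\sigma\big).
\end{equation}
If $A=0$, the two solutions coincide. If $A\in\VV^r$ with $r>1$, then for
$t\in[0,T]$,
\begin{equation}\label{keyr}
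\|G_T-G_t\|_r+\|\one_{[t,T]}(Z-Z')\|_{\HH^r}
\le C_r\big\||A|_T-|A|_t\big\|_r ,
\end{equation}
where $C_r$ depends only on $r$.
\end{proposition}

\begin{proof}
Put $S=R-R'$, $N=\int_0^\cdot(f(s,Y_s)-f(s,Y'_s))\,ds$ and
$M=\int_0^\cdot(Z-Z')\,dB$. Then $D=D_0+M-F$ with $F=A+S+N$, and $G=|S|+|N|$.

Since $Y'\ge L$ and $Y\le U$, the minimality conditions give
$\one_{\{D>0\}}\,dR^+=\one_{\{D>0\}}\,dR'^-=0$. Hence
$\one_{\{D>0\}}\,dS\le0$, and by symmetry $\one_{\{D<0\}}\,dS\ge0$. Since $f$
is nonincreasing, $\sgn(D)\,dN=-|dN|$, where $\sgn(0)=0$. Therefore
\begin{equation}\label{off}
-\sgn(D)\,dF\ge\one_{\{D\ne0\}}(|dS|-|dA|)+|dN|.
\end{equation}
To treat the set $\{D=0\}$, let $I$ and $J$ be the increasing processes
\eqref{tanaka} associated with $D$ and $-D$. Then
\begin{equation}\label{sumdiff}
I_t+J_t=|D_t|-|D_0|-\int_0^t\sgn(D)\,dD,\qquad
I_t-J_t=\int_0^t\one_{\{D=0\}}\,dD .
\end{equation}
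By the second identity, the continuous local martingale
$\int_0^\cdot\one_{\{D=0\}}\,dM$ has finite variation, so it vanishes. Also
$\one_{\{D=0\}}\,dN=0$. Thus
\begin{equation}\label{on}
dI+dJ\ge|dI-dJ|=\one_{\{D=0\}}|dS+dA|\ge\one_{\{D=0\}}(|dS|-|dA|).
\end{equation}
Adding \eqref{off} and \eqref{on} and using the first identity in
\eqref{sumdiff}, we get
\[
|D_\sigma|+G_\tau-G_\sigma
\le|D_\tau|+|A|_\tau-|A|_\sigma-\int_\sigma^\tau\sgn(D)\,dM .
\]
Replace $\tau$ by
$\tau\wedge\inf\{t\ge\sigma:\int_\sigma^t|Z_s-Z'_s|^2ds\ge k\}$, which equals
$\tau$ for $k$ large enough (depending on $\omega$). Condition on $\FF_\sigma$
and let $k\to\infty$. Since $D$ is of class (D) and $G$ is increasing, we
obtain \eqref{key}.

Recall that $D_T=0$. If $A=0$, then $G=0$ by \eqref{key}. So $R=R'$ and $F=0$,
and $D=D_0+M$ is a martingale vanishing at $T$, whence $Y=Y'$ and $Z=Z'$.

Finally, by \eqref{key} for the pair $(\sigma\vee t,T)$, fact (F3) applies to
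$G_{\cdot\vee t}-G_t$ and $\eta=|A|_T-|A|_t$. This bounds the first term in
\eqref{keyr}. The bound for the second follows from \eqref{bdg} applied to
$D$, because $|F|\le|A|+G$ and $|F_T-F_t|\le\eta+G_T-G_t$.
\end{proof}

\subsection{Existence of solutions for $f=0$}

\begin{proposition}\label{lin}
If $L\le0\le U$ and $V\in\VV^1$, then {\rm RBSDE}$(0,dV,L,U)$ has a solution
of class {\rm(D)}.
\end{proposition}

\begin{proof}
Put $l=L-\pi(V)$ and $u=U-\pi(V)$. Call a pair $(P,Q)$ of potentials
\emph{admissible} if $l\le P-Q\le u$, and call $E\int_0^T(P_t+Q_t)\,dt$ its
\emph{cost}. The pair $(\pi(V^-),\pi(V^+))$ is admissible.

\smallskip
{\bf Step 1.} We find an admissible pair of least cost. If $(P,Q)$ and
$(P',Q')$ are admissible, then so is $(P\wedge P',Q\wedge Q')$, because
$P\wedge P'-Q\wedge Q'$ lies between $P-Q$ and $P'-Q'$. Hence there is a
minimizing sequence which decreases in both components. By dominated
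convergence, its pointwise limit $(P,Q)$ is admissible and has least cost.

\smallskip
{\bf Step 2.} We adjust the right jumps. Put $y_t=P_{t+}-Q_{t+}$ and
\[
\tilde P_t=P_{t+}+(l_t-y_t)\vee0,\qquad \tilde Q_t=Q_{t+}+(y_t-u_t)\vee0 .
\]
By (F2), $P_{t+}\le P_t$ and $Q_{t+}\le Q_t$. Hence
$l_t-y_t\le P_t-Q_t-y_t\le P_t-P_{t+}$, and so $P_{t+}\le\tilde P_t\le P_t$.
Writing $P=\pi(K)$, we thus have $\tilde P_t=E(K_T|\FF_t)-\tilde K_t$ with
$K_t\le\tilde K_t\le K_{t+}$. Such a process $\tilde K$ is increasing, so
$\tilde P$ is a potential, and $\tilde P_{t+}=P_{t+}$. The same holds for
$\tilde Q$. Since $\tilde P_t-\tilde Q_t$ is the point of $[l_t,u_t]$ nearest
to $y_t$, the pair $(\tilde P,\tilde Q)$ is admissible. It again has least
cost, and from now on we denote it by $(P,Q)$.

Write $P=\pi(K)$ and $Q=\pi(K')$, and put $R=K-K'$ and $Y=\pi(V+R)$. Then $Y$
is of class (D), $L\le Y\le U$, and by (F1) equation \eqref{eq} holds for some
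$Z$. By construction, $\Delta^+K_t=(l_t-y_t)\vee0$, and $P_t-Q_t=l_t$ whenever
this is positive. Thus
\begin{equation}\label{right}
\sum_{t<T}(Y_t-L_t)\Delta^+K_t=0 .
\end{equation}

{\bf Step 3.} We check the rest of the minimality condition. Let $\Sigma$ be a
countable dense subset of $[0,T)$ consisting of continuity points of the
increasing function $t\mapsto EK_t$. For $s\in\Sigma$ and rational
$\varepsilon>0$ put
\[
\tau=\tau_{s,\varepsilon}=\inf\{t\ge s:Y_t-L_t<\varepsilon\}\wedge T,\qquad
C_t=(K_{t\wedge\tau}-K_{t\wedge s})\wedge\varepsilon .
\]
Both $C$ and $K-C$ are increasing. A potential multiplied by $\one_{[0,s)}$ is
a potential, hence so is
\[
P':=P-\one_{[s,T]}\pi(C)=\pi(K-C)+\one_{[0,s)}\pi(C).
\]
We have $0\le\pi(C)\le\varepsilon$, and $\pi(C)=0$ on $[\tau,T]$ because
$C_T=C_\tau$. Thus $P$ has been lowered by at most $\varepsilon$, and only on
$[s,\tau)$, where $Y-L\ge\varepsilon$. So $(P',Q)$ is admissible. Its cost
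cannot be smaller than that of $(P,Q)$, which means that
$\int_s^TE(C_T-C_t)\,dt=0$. Therefore $EC_T=EC_t\le EK_t-EK_s$ for a.e.\
$t>s$. Letting $t\downarrow s$ gives $C_T=0$, that is, $K_\tau=K_s$.

It follows that, almost surely, $dK^*$ charges none of the countably many
intervals $(s,\tau_{s,\varepsilon}]$. These intervals cover every $t$ with
$Y_{t-}>\limsup_{v\uparrow t}L_v$, since for such $t$ we have
$Y-L\ge\varepsilon$ on $[s,t)$ for suitable $s$ and $\varepsilon$. Together
with \eqref{right} and $dR^+\le dK$, this proves the minimality condition for
$R^+$. The condition for $R^-$ follows on replacing $(P,Q,V,L,U)$ by
$(Q,P,-V,-U,-L)$.
\end{proof}

\subsection{Existence of solutions for $f$ independent of $z$}

\begin{proposition}\label{mono}
Let $p\ge1$, let $f$ be independent of $z$, and assume {\rm(H2)--(H6)} with
$\mu=0$. Then {\rm RBSDE}$(\xi,f+dV,L,U)$ has exactly one solution of class
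{\rm(D)}, and it belongs to $\YY^p\times\ZZ^p\times\VV^p$.
\end{proposition}

\begin{proof}
Uniqueness is part of Proposition \ref{est}. By (F1) and (H6), it suffices to
find a solution of class (D) such that
\begin{equation}\label{goal}
|R|_T+\int_0^T|f(s,Y_s)-f(s,X_s)|\,ds\in\LL^p .
\end{equation}
Write $X=X_0+\int_0^\cdot H\,dB+C$ with $C\in\VV^p$. Adding the jump $\xi-X_T$
to $C$ at time $T$, we may suppose that $X_T=\xi$. The substitution
$(Y,Z,R)\mapsto(Y-X,Z-H,R)$ leads to an equivalent equation, in which the data
$\xi,f,V,L,U$ are replaced by
\[
0,\qquad f(t,y+X_t)-f(t,X_t),\qquad V+C+\int_0^\cdot f(s,X_s)\,ds,
\qquad L-X,\qquad U-X .
\]
Condition (H5) is preserved, because $f$ is monotone and $X$ has bounded
paths. So we may assume that
\[
X=0,\qquad\xi=0,\qquad f(\cdot,0)=0,\qquad L\le0\le U .
\]
Then $(0,0,0)$ solves the equation with $V$ replaced by $0$. We call it the
zero solution. Comparing any solution of class (D) with it, we get
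\eqref{goal} from \eqref{key} if $p=1$, and from \eqref{keyr} if $p>1$. Only
existence remains to be proved.

Let $\mathcal L$ be the space of processes $h$ with
$E\int_0^T|h_s|\,ds<\infty$. For $h\in\mathcal L$, let $Y^h$ be the first
component of the solution given by Proposition \ref{lin} with
$V+\int_0^\cdot h_s\,ds$ in place of $V$. We need $h$ such that
$h=f(\cdot,Y^h)$. By \eqref{key},
\begin{equation}\label{lip}
E|Y^h_t-Y^{h'}_t|\le E\int_t^T|h_s-h'_s|\,ds .
\end{equation}

{\bf Step 1.} We solve approximating equations. Put
\[
f_n(t,y)=\inf_{x\in\mathbb Q}\big\{(f(t,y+x)\vee0)+n|x|\big\}
+\sup_{x\in\mathbb Q}\big\{(f(t,y+x)\wedge0)-n|x|\big\}.
\]
Then $f_n$ is nonincreasing and $2n$-Lipschitz in $y$, and $|f_n|\le|f|$. By
Dini's theorem applied to each term, $f_n\to f$ locally uniformly in $y$. By
\eqref{lip} and Fubini's theorem, $h\mapsto f_n(\cdot,Y^h)$ is a contraction
of $\mathcal L$, with constant $1/2$, for the norm
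$E\int_0^Te^{4ns}|h_s|\,ds$. Let $h^n$ be its fixed point. Then $Y^n:=Y^{h^n}$
is the first component of the solution of RBSDE$(0,f_n+dV,L,U)$.

\smallskip
{\bf Step 2.} We show that $(h^n)$ converges. Put $W=\pi(|V|)$. Comparison
with the zero solution in \eqref{key} gives
\begin{equation}\label{tail}
|Y^n_\sigma|+E\Big(\int_\sigma^T|h^n_s|\,ds\,\Big|\,\FF_\sigma\Big)
\le W_\sigma,\quad\sigma\in\Gamma .
\end{equation}
Let $w_t=f(t,-W_t)-f(t,W_t)$ and
$\tau_k=\inf\{t:\int_0^tw_s\,ds\ge k\}\wedge T$. Since $W$ has bounded paths,
(H5) shows that a.s.\ $\tau_k=T$ for large $k$. Hence
$EW_{\tau_k}=E(|V|_T-|V|_{\tau_k})\to0$. By \eqref{tail}, the processes
$\rho^{n,m}=|(f_n-f_m)(\cdot,Y^m)|$ are bounded by $2w$ and tend to $0$ as
$n,m\to\infty$, $dt\otimes\PP$-a.e. Applying \eqref{key} to $Y^n$ and $Y^m$,
we get
\[
E\int_0^{\tau_k}|f_n(s,Y^n_s)-f_n(s,Y^m_s)|\,ds
\le2EW_{\tau_k}+E\int_0^{\tau_k}\rho^{n,m}_s\,ds .
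\]
Using \eqref{tail} for the interval $[\tau_k,T]$, we conclude that
\[
E\int_0^T|h^n_s-h^m_s|\,ds\le4EW_{\tau_k}+2E\int_0^{\tau_k}\rho^{n,m}_s\,ds .
\]
Let $n,m\to\infty$, using dominated convergence, and then let $k\to\infty$. We
see that $h^n$ converges in $\mathcal L$ to some $h$. By \eqref{lip},
$Y^n\to Y^h$ in $\mathcal L$. Along a subsequence both convergences hold
$dt\otimes\PP$-a.e., so $h=\lim f_n(\cdot,Y^n)=f(\cdot,Y^h)$.
\end{proof}

\subsection{Existence of solutions for general $f$}

\begin{theorem}[\cite{KRS}]\label{main}
Let $p\ge1$. Assume {\rm(H1)--(H6)} and, if $p=1$, also {\rm(Z)}. Then
{\rm RBSDE}$(\xi,f+dV,L,U)$ has exactly one solution in
$\YY^p\times\ZZ^p\times\VV^p$.
\end{theorem}

\begin{proof}
Multiply $Y,Z,X,L,U,dV,dR$ by $e^{\mu t}$ and $\xi$ by $e^{\mu T}$.
Integration by parts gives an equivalent equation with generator
$e^{\mu t}f(t,e^{-\mu t}y,e^{-\mu t}z)-\mu y$, which satisfies the same
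hypotheses with $\mu=0$. So let $\mu=0$.

If $p>1$, put $r=p$. If $p=1$, fix $r>1$ with $\alpha r<1$. In both cases,
\begin{equation}\label{gain}
\int_0^T|f(s,Y_s,H_s)-f(s,Y_s,0)|\,ds\in\LL^r
\quad\text{for all }Y\in\YY^p,\ H\in\ZZ^p .
\end{equation}
For $p>1$ this follows from (H1). For $p=1$, by (Z) and Jensen's inequality,
the integral is at most
$\gamma T^{1-\alpha}\big(\int_0^T(g_s+|Y_s|+|H_s|)\,ds\big)^\alpha$, and the
last integral has finite moments of every order $q<1$.

Let $H\in\ZZ^p$. By (H1), and by \eqref{gain} with $Y=0$ and $Y=X$,
Proposition \ref{mono} applies to the generator $f(t,y,H_t)$. Denote by
$\Psi(H)\in\ZZ^p$ the second component of the resulting solution. By that
proposition, the solutions of our equation in $\YY^p\times\ZZ^p\times\VV^p$
correspond one-to-one to the fixed points of $\Psi$. By \eqref{keyr} and
\eqref{gain}, $\Psi$ maps all of $\ZZ^p$ into the affine space
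$\Psi(0)+\HH^r\subset\ZZ^p$. It is therefore enough to show that $\Psi$ is a
contraction of this space for one of the norms
\[
\|H\|_{(\beta)}=\sup_{t\le T}e^{\beta t}\|\one_{[t,T]}H\|_{\HH^r},
\quad\beta>0,
\]
each of which is equivalent to $\|\cdot\|_{\HH^r}$. For $\delta>0$ we have
\begin{align*}
\|\one_{[t,T]}(\Psi(H)-\Psi(H'))\|_{\HH^r}
&\le C_r\lambda\Big\|\int_t^T|H_s-H'_s|\,ds\Big\|_r\\
&\le C_r\lambda\big(\sqrt\delta+\sqrt T\,e^{-\beta\delta}\big)
e^{-\beta t}\|H-H'\|_{(\beta)} .
\end{align*}
The first inequality follows from \eqref{keyr} and (H1). For the second, split
the integral at $(t+\delta)\wedge T$ and apply the Cauchy--Schwarz inequality
to each part. Choosing first $\delta$ small and then $\beta$ large makes
$C_r\lambda(\sqrt\delta+\sqrt Te^{-\beta\delta})<1$, and Banach's fixed point
theorem finishes the proof.
\end{proof}

\end{document}
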